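\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Descent and Hyperdescent in the Flat Topology}
\author{Claude}
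\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that descent for covers does not imply descent for hypercovers in the fppf or syntomic topology of any nonempty scheme. In contrast with the \'etale topology, the failure occurs for complexes of modules over any nonzero ring, for instance for complexes of rational vector spaces on schemes over $\mathbb C$. For schemes of finite type over an algebraically closed field it survives every subcanonical refinement of the fppf topology. Nor can it be repaired by imposing descent for countably many hypercovers of finite type. Over a countable ring, the number of these that is needed is exactly the dominating number.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles the question of whether descent implies hyperdescent in the fppf and syntomic topologies. The answer is negative over every nonempty base and with all coefficient rings.

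Let $F$ be a presheaf of spaces, or of unbounded chain complexes, on a site. We call $F$ a \emph{sheaf} if for every cover $\{U_i\to X\}$, with \v Cech nerve $U_\bullet$, the map
$$F(X)\longrightarrow \holim F(U_\bullet)$$
is an equivalence. We call $F$ a \emph{hypersheaf} if the same holds for all hypercovers. The first condition is the one that can usually be verified. The second is needed in order to detect equivalences on homotopy sheaves, or to regard a sheaf of complexes as an object of the classical derived category.

The relation between the two conditions is understood for the other standard topologies on a finite dimensional scheme. In the Zariski and Nisnevich topologies they are equivalent. In the \'etale topology they differ for spaces and spectra, but under a mild bound on the residue fields they are equivalent for chain complexes \cite[Theorem 1.7, Corollary 1.10]{CM}. Every fppf cover of an algebraically closed field splits, and finite flat maps have traces. One might therefore hope for a similar theorem in the flat topology, at least with rational coefficients.

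There is no such theorem, and a single hypercover shows this. For $m\ge 0$ let
\begin{equation}\label{eq-H}
H_m=\Spec\ \cO_S[t,x_\sigma]\big/\bigl(x_\sigma^{(|\sigma|+1)!}-t\bigr),
\end{equation}
where $\sigma$ runs over the nonempty subsets of $\{0,\dots,m\}$. Thus a point of $H_m$ assigns a root of $t$ to each face of the $m$-simplex. Restriction to faces makes $H_\bullet$ a semisimplicial hypercover of the affine line $\A^1_S$, with finite syntomic matching maps.

\begin{thm}\label{thm-main}
Let $S$ be a nonempty scheme, and let $\cC$ be its big or small, fppf or syntomic site. Let $\Lambda$ be a nonzero commutative ring. There is a sheaf $F$ of complexes of $\Lambda$-modules on $\cC$ which is not a hypersheaf, and for which
$$F(\A^1_S)\longrightarrow \holim F(H_\bullet)$$
is not injective on $H^0$. There is also a sheaf of complexes of $\cO$-modules with these properties.
\end{thm}

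\begin{cor}\label{cor-main}
For each of these sites the following hold.
\begin{enumerate}
\item The $\infty$-topos $\Sh(\cC)$ is not hypercomplete.
\item There is a nonzero sheaf of complexes of $\Lambda$-modules all of whose cohomology sheaves vanish. The derived category of sheaves of $\Lambda$-modules is therefore a proper subcategory of the sheaves of complexes.
\item Hypercompletion of sheaves of spectra is not a smashing localization.
\end{enumerate}
\end{cor}

One could try to close the gap by adding $H_\bullet$, or a longer list of hypercovers, to the definition of a sheaf. Our second theorem says how long the list has to be. A hypercover is \emph{of finite type} if each of its levels is a finite coproduct of representables. The \emph{dominating number} $\dd$ is the least size of a set of functions $\N\to\N$ such that every function is eventually bounded by one of them. It satisfies $\aleph_1\le\dd\le 2^{\aleph_0}$, see \cite[Section 2]{Bl}.

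\begin{thm}\label{thm-count}
Let $S$ be nonempty and affine, and let $\cC$ be the fppf site of finitely presented affine $S$-schemes.
\begin{enumerate}
\item Let $\cH$ be a set of fewer than $\dd$ hypercovers of finite type. There is a sheaf of complexes of $\Lambda$-modules which satisfies descent for all base changes of members of $\cH$ and is not a hypersheaf.
\item If $\cO(S)$ is countable, there is a set of $\dd$ hypercovers of finite type such that every presheaf satisfying descent for them is a hypersheaf.
\end{enumerate}
\end{thm}

One could also try to change the topology. Our third theorem shows that one ramified cover is enough to cause the failure, and that subcanonical refinement does not remove it.

\begin{thm}\label{thm-ram}
Let $k$ be an algebraically closed field. Let $\tau$ be a subcanonical topology on $k$-schemes of finite type which is at least as fine as the \'etale topology. Suppose that some flat quasi-finite surjection between smooth $k$-schemes is a $\tau$-cover and is not refined by an \'etale cover. Then there is a $\tau$-sheaf of complexes of $\Lambda$-modules which is not a hypersheaf.
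\end{thm}

\begin{cor}\label{cor-ram}
Let $\tau$ be generated by the \'etale covers and by a set of flat quasi-finite surjections between smooth $k$-schemes. Every $\tau$-sheaf of complexes of $\Lambda$-modules is a hypersheaf if and only if $\tau$ is the \'etale topology.
\end{cor}

The proofs rest on a difference between flat and \'etale covers. Adjoin a root of $\eps$ to $k[\eps]/(\eps^2)$ twice, independently. The resulting ring is still local, and the two roots are distinct although they have the same residue. Hensel's lemma forbids this for solutions of an \'etale equation. We use this freedom to build a sheaf of fppf-local rings on an infinite dimensional cube. For each $n$, no root of $\eps$ of a suitable order $e_n$ is defined on both of the $n$th pair of opposite faces. Hyperdescent would then contradict the cohomological form of Lebesgue's covering theorem.

\subsection{Relation to other work}

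Dugger, Hollander and Isaksen \cite{DHI} proved that hyperdescent characterizes the local objects in Jardine's homotopy theory. Their appendix contains a site on which descent is strictly weaker. Lurie showed that the Hilbert cube is another such site \cite[Section 6.5.4]{HTT}. The space of Section \ref{sec-cube} is a combinatorial form of his example.

The closest earlier results are those of Clausen and Mathew \cite{CM} quoted above. They prove that \'etale hypercompletion is smashing in finite dimensional situations. They also give a sheaf of spectra on finite $\mathbb Z_p$-sets which is not a hypersheaf; an unstable example for this site is due to Wieland \cite[Section 7.2.2]{HTT}. Examples of this Galois type disappear on passing to chain complexes. Ours is supported on infinitesimal thickenings of one geometric point, and it survives rationally. Other recent results include the hypercompleteness of the procdh topos \cite{KS} and a replete topos which is not hypercomplete \cite[Example 3.29]{MR}. We know of no earlier answer for complexes on the fppf or syntomic site. We do not treat the fpqc topology.

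Local rings for the fppf topology were studied by Gabber and Kelly \cite{GK} and by Schr\"oer \cite{Sc}, who obtains them by repeatedly tensoring together all flat covers. Section \ref{sec-rings} carries out a construction of this kind in a family, keeping track of where and when each solution appears. The splitting criterion in Lemma \ref{lem-pure} is that of Hochster and Roberts \cite[Section 6]{HR}. The link between splitting and the canonical topology goes back to Olivier, see \cite{AF}.

\subsection{Contents}

In Section \ref{sec-cube} we compute sections of sheaves on the infinite cube. In Section \ref{sec-rings} we construct the family of local rings. In Section \ref{sec-fail} we evaluate schemes on this family, and prove Theorems \ref{thm-main} and \ref{thm-ram} and their corollaries. Section \ref{sec-count} contains the proof of Theorem \ref{thm-count}. It uses a lemma on common refinements of hypercovers, which is proved in Appendix \ref{app}.

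\subsection{Notation and Assumptions}

Throughout, $\cC$ is a small full subcategory of the schemes locally of finite presentation over $S$, equipped with a pretopology. Base changes of members of covers are assumed to lie in $\cC$. The sites of Theorem \ref{thm-main} may be made small in any way which retains $\A^1_S$. We fix a point $\Spec k\to S$ with $k$ algebraically closed. For a $k$-algebra $R$ we write $X(R)$ for the set of $S$-maps $\Spec R\to X$. We write $k[\eps]$ for the ring of dual numbers, and $\Lambda$ is a nonzero commutative ring.

We use the language of \cite{HTT}. Limits and colimits of spaces and complexes are taken in the homotopical sense, and $D(\Lambda)$ is the derived $\infty$-category. We need the following standard facts.
\begin{itemize}
\item $\Sh(\cC)$ is the localization of presheaves of spaces at the maps $\hocolim U_\bullet\to X$ given by covers. See \cite{Ho} for groupoids and \cite[Appendix A]{DHI} for spaces.
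\item A presheaf $F$ extends to a functor on presheaves of spaces which takes colimits to limits. It is a hypersheaf if and only if this functor inverts every map whose sheafification is $\infty$-connective \cite[Theorems 1.1 and 1.2]{DHI}.
\item The hypersheaves of complexes form the derived $\infty$-category of sheaves of $\Lambda$-modules. Every sheaf of complexes has a hypercompletion, which has the same cohomology sheaves. See \cite[Corollary 2.1.2.3]{SAG} and \cite[Section 2]{CM}.
\end{itemize}

\section{Sheaves on an Infinite Cube}\label{sec-cube}

Here we describe the space on which the failure of hyperdescent will be detected. Every computation reduces to a homotopy limit over a finite poset.

\subsection{Sections}

Put $\Sigma=\{1,2,\dots\}\times\{0,1\}$ and $\Sigma_d=\{1,\dots,d\}\times\{0,1\}$. A subset of $\Sigma$ or $\Sigma_d$ is \emph{full} if it surjects onto the first factor. The full subsets of $\Sigma_d$, ordered by inclusion, form a poset $P_d$. We have $P_d=V^d$, where $V$ is the poset of nonempty subsets of $\{0,1\}$. So $P_d$ is the poset of faces of a $d$-cube, and its nerve has dimension $d$.

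Give $P_d$ the topology whose open sets are the upward closed sets. Let $\Omega=\lim P_d$ be the space of full subsets of $\Sigma$, with projections $\pi_d:\Omega\to P_d$. This is a spectral space. Its quasi-compact open sets form a lattice $\cL$. Each $W\in\cL$ is the inverse image of an open set $W_d\subset P_d$ for all large $d$.

Let $\cD$ denote either spaces or $D(\Lambda)$. A $\cD$-valued sheaf on a spectral space is the same as a presheaf on the quasi-compact open sets which sends $\emptyset$ to a terminal object and satisfies the Mayer--Vietoris condition \cite[Proposition 6.5.4.4, Theorem 7.3.5.2]{HTT}. In particular a sheaf on $P_d$ is the same as a diagram $G:P_d\to\cD$, and its sections over $W_d$ are $\holim_{W_d}G$.

\begin{lemma}\label{lem-sections}
Let $G_d:P_d\to\cD$ be diagrams, with a map from the pullback of $G_d$ to $G_{d+1}$ for each $d$. Let $G=\colim\pi_d^*G_d$. Then for $W\in\cL$,
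$$G(W)\simeq\colim_d\ \holim_{W_d}G_d .$$
\end{lemma}

\begin{proof}
The right hand side is the value at $W$ of the colimit of the presheaf pullbacks of the $G_d$. So $G$ is its sheafification. It is already a sheaf, because the Mayer--Vietoris condition is preserved by filtered colimits.
\end{proof}

\subsection{An Infinite Join}

Let $\Omega_n^i=\{p\in\Omega : (n,i)\in p\}$. The open sets $\Omega^0_n$ and $\Omega^1_n$ cover $\Omega$. We regard $T_n=\Omega_n^0\sqcup\Omega_n^1$ as a sheaf of sets. Recall that the join $Y*Z$ is the homotopy pushout of $Y\leftarrow Y\times Z\to Z$. Put
$$T=\colim_d\ T_1*\dots*T_d .$$
Let $Q$ be the cofiber of the augmentation $\Lambda[T]\to\Lambda$ in sheaves of complexes on $\Omega$. Let $\theta\in H^0Q(\Omega)$ be the image of $1$.

\begin{prop}\label{prop-theta}
The class $\theta$ is nonzero. It maps to zero in $H^0Q(Y)$ for every sheaf of spaces $Y$ which admits a map to $T$.
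\end{prop}

\begin{proof}
The second statement holds because the composite $\Lambda[T]\to\Lambda\to Q$ is null.

For the first, note that $T_n$ is pulled back from the tautological diagram $\{0\}\to\{0,1\}\leftarrow\{1\}$ on the $n$th factor $V$. The linearization of this diagram is $\Lambda\to\Lambda\oplus\Lambda\leftarrow\Lambda$, whose homotopy limit is zero. Let $C:V\to D(\Lambda)$ be the cofiber of its augmentation. Then $\Lambda\to\holim_VC$ is an equivalence.

The cofiber of the augmentation of a join is the tensor product of the corresponding cofibers. Hence $Q=\colim\pi_d^*Q_d$, where $Q_d$ is the $d$-fold external tensor power of $C$. Tensor products commute with finite homotopy limits, so
$$\Lambda\longrightarrow\holim_{P_d}Q_d\simeq(\holim_VC)^{\otimes d}$$
is an equivalence for every $d$. By Lemma \ref{lem-sections}, $\theta:\Lambda\to Q(\Omega)$ is an equivalence.
\end{proof}

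\section{A Family of Local Rings}\label{sec-rings}

In this section we construct rings $R_p$, indexed by $p\in\Omega$, over which all covers split.

We call a commutative $k$-algebra \emph{infinitesimal} if it has the form $R=k\oplus\m_R$, where $\m_R$ is an ideal of nilpotent elements. We call it \emph{Artin} if it is moreover finite dimensional. An infinitesimal algebra is the directed union of its Artin subalgebras $A$. For $X\in\cC$ the set $X(R)$ is the union of the sets $X(A)$. Since $\Spec R$ is a point, an element of $X(R)$ is given by a homomorphism to $R$ from the ring of an affine open of $X$. It lies in $X(R')$, for a subalgebra $R'\subset R$, exactly when this homomorphism has image in $R'$.

\subsection{Split Extensions}

\begin{defn}
A map $A\to B$ of Artin algebras is a {\bf split extension} if there is an $A$-linear map $\rho:B\to A$ with $\rho(1)=1$. It has {\bf order} at most $N$ if $\m_B^N\subset\m_AB$.

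The site $\cC$ is {\bf pure} if for every cover $\{U_i\to X\}$, every Artin algebra $A$ and every $x\in X(A)$, there is a split extension $A\to B$ over which $x$ lifts to some $U_i$.
\end{defn}

\begin{lemma}\label{lem-pure}
The site $\cC$ is pure in each of the following cases.
\begin{enumerate}
\item Its covers are jointly surjective families of flat maps.
\item It consists of the $k$-schemes of finite type, and its topology is subcanonical.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^\vee=\Hom_k(A,k)$, and let $s\in A^\vee$ be the residue map. It spans the socle of $A^\vee$. We claim that $s\otimes1\neq0$ in $A^\vee\otimes_AC$ for some affine open $\Spec C$ of some $U_i\times_X\Spec A$. In case (1) any nonzero $C$ will do, as it is faithfully flat over $A$. In case (2), pull the cover back to the spectrum of the square zero extension $A\oplus A^\vee$. Since $\A^1$ represents a sheaf, the function $s$ is nonzero on some member of this cover.

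The ring $C$ is of finite type over $k$. By Krull's intersection theorem, $s\otimes 1$ remains nonzero in $A^\vee\otimes_AB$ for some $B=C/\mathfrak n^r$ with $\mathfrak n$ maximal. The map $A^\vee\to A^\vee\otimes_AB$ is then injective, since it is injective on the socle. Its $k$-linear dual is the evaluation at $1$, $\Hom_A(B,A)\to A$, which is therefore surjective.
\end{proof}

\begin{lemma}\label{lem-rho}
For a split extension of order at most $N$, the retraction $\rho$ can be chosen so that
$$\rho(\m_B^j)\subset\m_A^{\lceil j/N\rceil}\quad\text{for all }j\ge0 .$$
\end{lemma}

\begin{proof}
Start with any retraction $\rho_0$. Let $r$ be maximal with $\rho_0(\m_B^r)\not\subset\m_A$, and pick $b\in\m_B^r$ with $\rho_0(b)$ a unit. Then $\rho(y)=\rho_0(b)^{-1}\rho_0(by)$ is a retraction with $\rho(\m_B)\subset\m_A$. For $j\ge1$ and $q=\lceil j/N\rceil-1$ we have $\m_B^j\subset\m_A^q\m_B$, and the claim follows.
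\end{proof}

\subsection{Marked Algebras}

\begin{defn}
A {\bf $d$-marked algebra} is an infinitesimal algebra $R\supset k[\eps]$ with $k$-linear maps $E_a:R\to R$, one for each subset $a\subset\Sigma_d$, such that
\begin{itemize}
\item $E_{\Sigma_d}=\id$ and $E_aE_b=E_{a\cap b}$,
\item the image $R_a$ of $E_a$ is a subalgebra containing $k[\eps]$, and $E_a$ is $R_a$-linear.
\end{itemize}
It has {\bf height} at most $e$ if $E_\emptyset(\m_R^e)=0$.
\end{defn}

The $E_a$ are commuting projections, so $R_a\cap R_b=R_{a\cap b}$. If $R$ has height at most $e$ then $\eps\notin\m_R^e$, because $E_\emptyset(\eps)=\eps$. A $d$-marked algebra becomes $(d+1)$-marked, with the same height, by setting $E_a=E_{a\cap\Sigma_d}$.

The next proposition adjoins a separate copy of each split extension over each face of the cube. Infinitely many elements are adjoined, but the height remains bounded.

\begin{prop}\label{prop-plus}
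Let $d,N\ge1$, and let $R$ be a $d$-marked algebra of height at most $e$. There is a $d$-marked algebra $R^+\supset R$, whose projections extend those of $R$, with the following properties.
\begin{enumerate}
\item Let $p\in P_d$, let $A\subset R_p$ be an Artin subalgebra, and let $A\to B$ be a split extension of order at most $N$. Then there is an $A$-algebra map $B\to R_p^+$.
\item If $a$ is not full, then $R^+_a=R_a$.
\item $R^+$ has height at most $Ne$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ index the triples $(p_i,A_i,B_i)$ as in (1), with $B_i$ taken up to isomorphism over $A_i$. Choose retractions $\rho_i$ as in Lemma \ref{lem-rho}, with kernels $K_i$. Let $R^+$ be the tensor product over $R$ of the algebras $B_i\otimes_{A_i}R$, for $i\in I$. For a finite subset $\alpha\subset I$, let $A_\alpha$ and $K_\alpha$ be the tensor products over $k$ of the $A_i$ and of the $K_i$ with $i\in\alpha$. Since $B_i=A_i\oplus K_i$,
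$$R^+=\bigoplus_\alpha K_\alpha\otimes_{A_\alpha}R .$$
The summand $\alpha=\emptyset$ is $R$. So $R^+$ is nonzero and generated by nilpotent elements, hence infinitesimal.

For $a\subset\Sigma_d$ let $I_a=\{i : p_i\subset a\}$. If $i\in I_a$ then $A_i\subset R_a$, so $E_a$ is $A_i$-linear. Define $E_a^+$ to be $\id\otimes E_a$ on the summands with $\alpha\subset I_a$, and zero on the others. These maps extend the $E_a$. We have $I_{\Sigma_d}=I$ and $I_a\cap I_b=I_{a\cap b}$, which gives the first condition on a marked algebra.

For the second condition, let $R_a^+$ be the tensor product over $R_a$ of the algebras $B_i\otimes_{A_i}R_a$, for $i\in I_a$. Since $R_a$ is a direct summand of $R$, we have inclusions of algebras $R_a^+\subset R_a^+\otimes_{R_a}R\subset R^+$. The map $E_a^+$ is the composite
$$R^+\longrightarrow R_a^+\otimes_{R_a}R\longrightarrow R^+_a,$$
where the first arrow applies $\rho_i$ for all $i\notin I_a$, and the second is $\id\otimes E_a$. Both arrows are $R_a^+$-linear retractions. Thus $R^+$ is $d$-marked, and (1) holds by construction. If $a$ is not full then $I_a=\emptyset$, which gives (2).

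In particular $E^+_\emptyset=E_\emptyset\circ\rho$, where $\rho:R^+\to R$ applies all of the $\rho_i$. The ideal $\m_{R^+}^{Ne}$ is spanned by finite products $r\prod b_i$ with $r\in\m_R^{j}$, $b_i\in\m_{B_i}^{j_i}$ and $j+\sum j_i\ge Ne$. For such a product,
$$\rho\Bigl(r\prod b_i\Bigr)=r\prod\rho_i(b_i)\ \in\ \m_R^{\,j+\sum\lceil j_i/N\rceil}\ \subset\ \m_R^e .$$
This proves (3).
\end{proof}

\subsection{The Tower}\label{sec-tower}

Fix sequences of integers $g(d)\ge d$ and $\ell(d)\ge1$, for $d\geq 1$. Let $R^0=k[\eps]$, a $0$-marked algebra of height at most $2$. Given $R^{d-1}$, regard it as $d$-marked and apply Proposition \ref{prop-plus} $\ell(d)$ times with $N=g(d)$. Call the result $R^d$. Then $R^{n-1}$ has height at most
\begin{equation}\label{eq-e}
e_n=2\prod_{d<n}g(d)^{\ell(d)} .
\end{equation}
Put $R=\bigcup_d R^d$. For $a\subset\Sigma$ put $R_a=\bigcup_d R^d_{a\cap\Sigma_d}$. Since the projections are compatible, we have $R_a\cap R^d=R^d_{a\cap\Sigma_d}$ and $R_a\cap R_b=R_{a\cap b}$.

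\begin{cor}\label{cor-tower}
The rings $R_p$, for $p\in\Omega$, have the following properties.
\begin{enumerate}
\item If $\cC$ is pure and $\{U_i\to X\}$ is a cover, then $\coprod U_i(R_p)\to X(R_p)$ is surjective.
\item If $p\notin\Omega_n^0$ and $q\notin\Omega_n^1$, then $R_p\cap R_q\subset R^{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
A point of $X(R_p)$ is defined over an Artin subalgebra $A$, and lifts over a split extension $B$ of $A$. For large $d$ we have $A\subset R^{d-1}$, and $B$ has order at most $g(d)$. So (1) follows from Proposition \ref{prop-plus}(1).

In (2), the set $a=p\cap q$ contains neither $(n,0)$ nor $(n,1)$. Hence $a\cap\Sigma_d$ is not full for any $d\ge n$. By Proposition \ref{prop-plus}(2), nothing is added to $R_a$ after the stage $R^{n-1}$.
\end{proof}

\section{Failure of Hyperdescent}\label{sec-fail}

We now use the rings $R_p$ to carry the sheaf $Q$ from $\Omega$ to $\cC$. In the first two subsections $\cC$ is any pure site, and the sequences $g$ and $\ell$ are arbitrary.

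\subsection{Realization on the Cube}

For $X\in\cC$ and $x\in X(R)$, let
$$\Omega_x=\{p\in\Omega : x\in X(R_p)\}.$$
If $x\in X(R^d)$, this is the inverse image of an upward closed subset of $P_d$, so $\Omega_x\in\cL$. Define a sheaf of sets on $\Omega$ by
$$h(X)=\coprod_{x\in X(R)}\Omega_x .$$
It is the subsheaf of the constant sheaf $X(R)$ whose stalk at $p$ is $X(R_p)$. Let $\Phi$ be the colimit preserving functor from presheaves of spaces on $\cC$ to $\Sh(\Omega)$ which extends $h$. For a presheaf $Y$ over $X$, write $\Phi(Y)_x$ for the part of $\Phi(Y)$ over the summand $\Omega_x$. Our presheaf of complexes is
\begin{equation}\label{eq-F}
F(X)=Q(h(X))=\prod_{x\in X(R)}Q(\Omega_x).
\end{equation}
Its extension to presheaves of spaces is $Q\circ\Phi$.

\begin{prop}\label{prop-sheaf}
$F$ is a sheaf.
\end{prop}

\begin{proof}
Let $\{U_i\to X\}$ be a cover. The description of the stalks shows that $h$ preserves fiber products of schemes. So $\Phi(U_\bullet)$ is the \v Cech nerve of $\coprod h(U_i)\to h(X)$. This map of sheaves of sets is surjective on stalks by Corollary \ref{cor-tower}(1). It is therefore an effective epimorphism in $\Sh(\Omega)$, and $\hocolim\Phi(U_\bullet)\simeq h(X)$. Now apply $Q$.
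\end{proof}

\subsection{Covers of Large Depth}

\begin{defn}
Let $X\in\cC$ and $\xi\in X(k[\eps])$. A cover $\{U_i\to X\}$ has {\bf depth} at least $e$ at $\xi$ if $\eps\in\m_{B}^e$ for every infinitesimal $k[\eps]$-algebra $B$ over which $\xi$ lifts to some $U_i$.
\end{defn}

\begin{thm}\label{thm-general}
Suppose that for each $n\ge1$ we are given a cover of $X$ of depth at least $e_n$ at $\xi$, with $e_n$ as in \eqref{eq-e}. Let $U^{(n)}$ be the coproduct of its members in presheaves, and let
$$J=\colim_d\ U^{(1)}*_X\dots*_XU^{(d)}$$
be the infinite join over $X$. Then $F(X)\to F(J)$ is not injective on $H^0$, and $F$ is not a hypersheaf.
\end{thm}

\begin{proof}
The finite join is the homotopy colimit of the fiber products over $X$ of the nonempty subfamilies of $U^{(1)},\dots,U^{(d)}$. These are coproducts of representables, and $\Phi$ preserves the fiber products in question. Since $\xi$ is defined over $k[\eps]$ we have $\Omega_\xi=\Omega$. Hence $\Phi(J)_\xi$ is the infinite join of the sheaves
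$$\Phi(U^{(n)})_\xi=\coprod_u\Omega_u,$$
where $u$ runs over the lifts of $\xi$ to $U^{(n)}(R)$.

We claim that each $\Omega_u$ is contained in $\Omega_n^0$ or in $\Omega_n^1$. If not, $u$ is defined over $R_p$ and over $R_q$ for some $p\notin\Omega_n^0$ and $q\notin\Omega_n^1$. By Corollary \ref{cor-tower}(2) it is defined over $R^{n-1}$. The assumption on depth then puts $\eps$ in the $e_n$th power of the maximal ideal of $R^{n-1}$. This is impossible, since $R^{n-1}$ has height at most $e_n$.

The claim gives maps $\Phi(U^{(n)})_\xi\to T_n$ for all $n$, and so a map $\Phi(J)_\xi\to T$. The map $F(X)\to F(J)$ is the product over $x\in X(R)$ of the maps $Q(\Omega_x)\to Q(\Phi(J)_x)$. Consider the class whose component at $\xi$ is $\theta$ and whose other components vanish. By Proposition \ref{prop-theta} it is nonzero and lies in the kernel.

It remains to see that $J\to X$ is $\infty$-connective after sheafification. Locally on $X$ the maps $U^{(1)},\dots,U^{(d)}\to X$ all have sections. Their join is then the $(d-1)$-fold suspension of their smash product, so it is $(d-1)$-connective. The colimit over $d$ is therefore $\infty$-connective, and any hypersheaf inverts $J\to X$.
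\end{proof}

\subsection{The Flat Sites}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The four sites are pure by Lemma \ref{lem-pure}. Let $X=\A^1_S$, and let $\xi$ be the point $t=\eps$. The equation $x^e=t$ defines a finite syntomic cover of $X$, which has depth at least $e$ at $\xi$. Take $g(d)=d$ and $\ell(d)=1$, so that $e_n=2\,(n-1)!\le(n+1)!$. Let $U^{(n)}$ be the cover $x^{(n+1)!}=t$. By Proposition \ref{prop-sheaf} and Theorem \ref{thm-general}, $F$ is a sheaf and not a hypersheaf.

For the statement about $H_\bullet$ it suffices to give a map $\hocolim H_\bullet\to J$ over $X$. Fix $Y\in\cC$ and a map $Y\to X$, and consider the semisimplicial set of its lifts to $H_\bullet$. Label an $m$-simplex by its top coordinate $x_{\{0,\dots,m\}}$, which is a lift to $U^{(m+1)}$. A simplex of the barycentric subdivision is a flag of simplices of strictly increasing dimensions. Its labels lie in distinct $U^{(n)}$, so they span a simplex of the join. This defines the required map, naturally in $Y$.

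Finally take $\Lambda=k$, and represent $Q$ by a strict presheaf of complexes on $\cL$. Let $f\in\cO(X)$ act on the factor $Q(\Omega_x)$ of \eqref{eq-F} by the residue in $k$ of $f(x)\in R$. This is compatible with restriction maps, and makes $F$ a presheaf of complexes of $\cO$-modules.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The map $J\to X$ is $\infty$-connective. It is not an equivalence of sheaves, since $F$ does not invert it. This proves (1). For (2), take the fiber of the map from $F$ to its hypercompletion. If hypercompletion were smashing, every module over a hypercomplete sheaf of rings would be hypercomplete. The sheaf $F$ is a module over the discrete sheaf $\mathbb Z$, which proves (3).
\end{proof}

\subsection{Topologies with a Ramified Cover}

\begin{proof}[Proof of Theorem \ref{thm-ram}]
The site is pure by Lemma \ref{lem-pure}. Say that a finite family of quasi-finite maps to $\A^1=\Spec k[t]$ is an $e$-cover if it is a $\tau$-cover and $t\in\m_w^e$ at every point $w$ over $0$. An $e$-cover has depth at least $e$ at $t=\eps$. By Theorem \ref{thm-general} it suffices to find $e$-covers with $e$ arbitrarily large.

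Let $U\to Y$ be the given cover. Its \'etale locus does not surject onto $Y$, so it misses the whole fiber over some closed point $y$. The images of the tangent spaces at the points of this fiber are finitely many proper subspaces of $T_yY$. Choose a vector $v$ outside them. Using \'etale coordinates at $y$, choose a smooth locally closed curve $C\subset Y$ tangent to $v$, and an \'etale map $t:C\to\A^1$ vanishing only at $y$. Then
$$\mathcal V=\{\A^1\setminus0\to\A^1,\ C\times_YU\to\A^1\}$$
is a $\tau$-cover. If $t\notin\m_w^2$ at a point $w$ over $0$, then some tangent vector at $w$ maps to $v$, contrary to the choice of $v$. So $\mathcal V$ is a $2$-cover.

Now suppose we have an $e$-cover. After a Zariski refinement, each member has at most one point $w$ over $0$, and $\m_w$ is generated by global functions $f_1,\dots,f_r$. Cover such a member by the fiber product of the pullbacks of $\mathcal V$ along $f_1,\dots,f_r$. At every point $w'$ over $w$ we then have $f_i\in\m_{w'}^2$, and so $t\in\m_{w'}^{2e}$. The result is a $2e$-cover.
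\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ram}]
The topology $\tau$ is coarser than the fppf topology, so it is subcanonical. If it is not the \'etale topology, Theorem \ref{thm-ram} applies to one of its generators.

For the converse we use \cite[Corollary 1.10]{CM}. It says that every \'etale sheaf of complexes is a hypersheaf on a quasi-compact, quasi-separated scheme of finite Krull dimension whose residue fields have bounded virtual cohomological dimension. This applies to each $k$-scheme of finite type. A sheaf on the big \'etale site with vanishing cohomology sheaves therefore vanishes on every small site, and so is zero. Hence every sheaf agrees with its hypercompletion.
\end{proof}

\section{The Number of Hypercovers Needed}\label{sec-count}

In this section $\cC$ is the site of Theorem \ref{thm-count}. We will see that $F$ satisfies descent for a given hypercover as soon as the tower of Section \ref{sec-tower} solves its lifting problems faster than the dimension of the cube grows. From now on we take
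$$\ell(d)=(d+1)(2d+2).$$

\subsection{The Growth of a Hypercover}

Let $Z\to X$ be a hypercover of finite type. Since $\cC$ has finite limits, the matching objects $M_mZ$ over $X$ are also finite coproducts of representables. The matching maps $Z_m\to M_mZ$ are locally surjective \cite[Section 4]{DHI}. For an infinitesimal algebra $B$, taking $B$-points of each summand gives a simplicial set $Z(B)$ over $X(B)$.

\begin{lemma}\label{lem-growth}
There is a function $N_Z:\N\to\N$ with the following property. For every Artin algebra $A$ and every $j\le m$, each point of $(M_jZ)(A)$ lifts to $Z_j$ over a split extension of order at most $N_Z(m)$. The same function works for all base changes of $Z$.
\end{lemma}

\begin{proof}
Let $Y$ be a summand of $M_jZ$. By \cite[17.16.2]{EGA} there is a finite cover of $Y$ by flat quasi-finite maps $Y'\to Y$ in $\cC$, each of which lifts to $Z_j$. By Zariski's main theorem the lengths of the geometric fibers of $Y'\to Y$ are bounded. Let $N_Z(m)$ be a common bound for the finitely many maps which arise with $j\le m$.

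Given a point of $Y(A)$, one of the schemes $Y'\times_Y\Spec A$ is nonempty. It is finite and flat over $A$. Let $B$ be one of its local rings. Then $B$ is a free $A$-module with a basis containing $1$, and $B/\m_AB$ has length at most $N_Z(m)$. So $B$ is a split extension of the required order. The last statement holds because the matching maps of a base change are base changes of the matching maps.
\end{proof}

\begin{prop}\label{prop-fast}
If $g(d)\ge N_Z(2d+1)$ for infinitely many $d$, then $F$ satisfies descent for $Z\to X$.
\end{prop}

\begin{proof}
It suffices to show that $\Phi(Z)\to\Phi(X)$ is an equivalence. Equivalently, the space $\Phi(Z)_x(W)$ must be contractible for every $x\in X(R)$ and every $W\in\cL$ contained in $\Omega_x$. Write $Z(B)_x$ for the part of $Z(B)$ over $x$, when $B\subset R$. The sheaf $\Phi(Z)_x$ is the colimit of the pullbacks of the diagrams $p\mapsto Z(R^d_p)_x$. By Lemma \ref{lem-sections},
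\begin{equation}\label{eq-colim}
\Phi(Z)_x(W)\simeq\colim_d\ \holim_{p\in W_d}Z(R_p^d)_x .
\end{equation}
Fix $j\ge-1$, with $S^{-1}=\emptyset$. Take $d\ge j$ with $g(d)\ge N_Z(2d+1)$, so large that $x$ and $W$ are defined at stage $d-1$. We will show that any map from $S^j$ to the $(d-1)$st term of \eqref{eq-colim} extends over the disc in the $d$th term. As there are arbitrarily large such $d$, this proves the proposition.

The algebra $R^d$ is obtained from $R^{d-1}$ in $\ell(d)$ steps. Evaluating $Z(-)_x$ on the intermediate marked algebras gives diagrams of simplicial sets on $W_d$,
$$G_0\to G_1\to\dots\to G_{\ell(d)} .$$
Here $G_0$ is pulled back from stage $d-1$. A map $\partial\Delta^m\to G_l(p)$ is a point of $M_mZ$, and is defined over an Artin subalgebra. By Lemma \ref{lem-growth} and Proposition \ref{prop-plus}(1), it extends to a map $\Delta^m\to G_{l+1}(p)$ whenever $m\le2d+1$.

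It follows that every map $S^i\to|G_l(p)|$ with $-1\le i\le2d$ extends over the disc in $|G_{l+2d+2}(p)|$. Indeed, up to homotopy it is a simplicial map from a subdivision of $\partial\Delta^{i+1}$. The cone on this subdivision is obtained by attaching simplices of dimensions $0,\dots,i+1$, and each dimension takes one step.

A map $S^j\to\holim G_0$ is a map of diagrams $S^j\times|W_d/p|\to|G_0(p)|$, where $W_d/p$ is the poset of elements of $W_d$ below $p$. The diagram $p\mapsto|W_d/p|$ is built from free cells, with one $r$-cell at $p$ for each chain $p_0<\dots<p_r=p$. In particular $r\le d$. We extend the map over $D^{j+1}\times|W_d/p|$ by induction on $r$. Each $r$-cell requires us to fill a sphere of dimension $j+r\le2d$. By the previous paragraph, this can be done for all $r$-cells after $2d+2$ steps. After $d+1$ rounds we have the desired extension in $G_{\ell(d)}$.
\end{proof}

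\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{thm-count}]
(1) There are fewer than $\dd$ functions $d\mapsto N_Z(2d+1)$ with $Z\in\cH$. So there is a function $g$ which exceeds each of them infinitely often, and we may assume $g(d)\ge d$. Form the sheaf $F$ using this $g$. By Lemma \ref{lem-growth} and Proposition \ref{prop-fast}, it satisfies descent for all base changes of members of $\cH$. It is not a hypersheaf, by Theorem \ref{thm-general} applied to the covers $x^{e_n}=t$ of $\A^1_S$.

(2) Replace $\cC$ by an equivalent countable category, and index all finite coproducts by initial segments of $\N$. Fix $X\in\cC$. For each $m$ there are then countably many $m$-truncations of hypercovers of $X$ of finite type. Number them. For $f:\N\to\N$, let $\mathcal K_f$ be the set of hypercovers of $X$ of finite type whose $m$-truncation has number at most $f(m)$, for every $m$. By Lemma \ref{lem-refine} the members of $\mathcal K_f$ have a common refinement $Z^f$ of finite type.

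Choose a dominating family of size $\dd$ and close it under finite modifications. Every function is then bounded everywhere by a member $f$ of this family. So every hypercover of $X$ of finite type is refined by one of the corresponding $Z^f$. By Lemma \ref{lem-refine} again, applied to a single hypercover, the same is true of every hypercover of $X$. Letting $X$ vary, we obtain a set of at most $\dd$ hypercovers which contains a refinement of every hypercover. By \cite[Theorem 6.2]{DHI}, localizing at such a set has the same effect as localizing at all hypercovers. By (1), the set has exactly $\dd$ elements.
\end{proof}

\appendix

\section{Common Refinements of Hypercovers}\label{app}

We keep the site of Section \ref{sec-count}. The following is a variant of the usual inductive construction of split hypercovers.

\begin{lemma}\label{lem-refine}
Let $\mathcal K$ be a set of hypercovers of $X$ whose members have only finitely many distinct $m$-truncations, for each $m$. Then there is a hypercover of finite type $Z\to X$ which maps over $X$ to every member of $\mathcal K$.
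\end{lemma}

\begin{proof}
We construct the skeleta $Z^{(m)}$ of $Z$, starting from $Z^{(-1)}=\emptyset$. Along with them we construct maps $Z^{(m)}\to K$ for $K\in\mathcal K$, which depend only on the $m$-truncation of $K$.

Given $Z^{(m-1)}$, let $M$ be its $m$th matching object over $X$. It is a finite coproduct of representables. Pulling back the maps $K_m\to M_mK$ gives finitely many distinct local surjections onto $M$. The objects of $\cC$ are quasi-compact. So there is a finite coproduct of representables $Y$ with a local surjection $Y\to M$ which lifts through all of them. Put
$$Z^{(m)}=Z^{(m-1)}\cup_{Y\times\partial\Delta^m}(Y\times\Delta^m).$$
The chosen lifts extend the maps $Z^{(m-1)}\to K$ over $Z^{(m)}$. The union $Z$ of the $Z^{(m)}$ is a finite coproduct of representables in each degree. Its $m$th matching map restricts to $Y\to M$, so it is locally surjective. Hence $Z$ is a hypercover of finite type.
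\end{proof}

\begin{thebibliography}{EGA}

\bibitem[AF]{AF} Y. Andr\'e and L. Fiorot, \emph{On the canonical, fpqc, and finite topologies on affine schemes. The state of the art}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 81--114.

\bibitem[Bl]{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in Handbook of Set Theory, Springer, 2010.

\bibitem[CM]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021), 981--1076.

\bibitem[DHI]{DHI} D. Dugger, S. Hollander and D. Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 9--51.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[GK]{GK} O. Gabber and S. Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015), 4667--4680.

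\bibitem[Ho]{Ho} S. Hollander, \emph{A homotopy theory for stacks}, Israel J. Math. 163 (2008), 93--124.

\bibitem[HR]{HR} M. Hochster and J. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. 13 (1974), 115--175.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[KS]{KS} S. Kelly and S. Saito, \emph{A procdh topology}, arXiv:2401.02699.

\bibitem[MR]{MR} S. Mondal and E. Reinecke, \emph{On Postnikov completeness for replete topoi}, arXiv:2210.14146.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, preprint, 2018.

\bibitem[Sc]{Sc} S. Schr\"oer, \emph{Points in the fppf topology}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 419--447.

\end{thebibliography}

\end{document}
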